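\documentclass{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage[margin=0.9in]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{{\rm HH}}
\newcommand{\Hh}{{\rm H}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\im}{{\rm im}}
\newcommand{\Zgr}{Z_{\rm gr}}

\title{The $A_n$-Centres of the Yoneda Algebra and the Image of the Characteristic Morphism without Connectedness Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

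\begin{abstract}
\noindent
Briggs and G\'elinas identified the image of $\chi:\HH^*(A,A)\to\Ext_A(k,k)$ with the $A_\infty$-centre of the Yoneda algebra, for $A$ complete, locally finite, and either connective or simply connected. We prove this for every inverse limit of finite dimensional nilpotent dg algebras, with no condition on degrees or dimensions. In this generality $\HH^*(A,A)$ need not be isomorphic to the Hochschild cohomology of the Koszul dual, but it is a retract of it. For arbitrary augmented algebras we show that the statement is false, and we find what replaces it. If $A$ is finite dimensional of Loewy length $\ell$, then the image of $\chi$ is already determined by the products $m_2,\dots,m_\ell$. In characteristic $p$ it contains the $p^r$-th power of every homogeneous graded central class once $p^r\geq\ell-1$. Both bounds are optimal. We give applications to the {\bf Fg} condition and to string topology.
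\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be a dg algebra over a field $k$, augmented over $\Bbbk=k\times\dots\times k$, and let $A^!={\rm RHom}_A(\Bbbk,\Bbbk)$ be its Koszul dual. Two maps land in the graded centre of the Yoneda algebra $\Hh(A^!)=\Ext_A(\Bbbk,\Bbbk)$: the characteristic (or shearing) morphism $\chi$ from $\HH^*(A,A)$, and the projection $\Pi$ from $\HH^*(A^!,A^!)$. The image of $\Pi$ is the $A_\infty$-centre $Z_\infty\Ext_A(\Bbbk,\Bbbk)$ of Briggs and G\'elinas. It is defined by an infinite system of equations in the higher products. Their main theorem \cite[Theorem 3.15]{BG}, which generalises the Koszul case \cite{BGSS}, gives an isomorphism $\HH^*(A,A)\cong\HH^*(A^!,A^!)$ exchanging $\chi$ and $\Pi$. In particular
\begin{equation}\label{star}
\im(\chi)=Z_\infty\Ext_A(\Bbbk,\Bbbk).\tag{$\ast$}
\end{equation}
They make three assumptions: $\Hh(A)$ is locally finite, its augmentation ideal lies in degrees $\leq0$ or in degrees $\geq2$, and the minimal model of $A$ is complete.

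Such an isomorphism has been constructed in many settings \cite{FMT,KellerDIH,Her,HLW,Goo}. By \cite{KellerDIH} and \cite[Theorem 3.2]{BG}, both it and (\ref{star}) hold whenever $A\to A^{!!}$ is a quasi-isomorphism, and this condition has been verified for further classes of algebras in \cite{DGI,Lurie,Booth,Fus,BGO}. Keller \cite{KellerRem} proved a version for all augmented algebras, with the coalgebra $BA$ in place of $A^!$. That version does not give (\ref{star}), which concerns the algebra $A^!$ alone.

Our main theorem does not need $A\simeq A^{!!}$. Call $A$ \emph{profinite} if it is quasi-isomorphic to a cofiltered limit of finite dimensional dg algebras with nilpotent augmentation ideal. Examples are the algebras treated in \cite{BG}, the complete locally finite dg algebras which are bounded on one side, the cochains on any path-connected space, and the Koszul dual of any augmented algebra. No topology is used in forming $\HH^*$, $\Ext$ or $Z_\infty$.

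We also cut down the system of equations. Keeping only those which involve $m_2,\dots,m_n$ defines the \emph{$A_n$-centre} $Z_n$, so that $\Zgr=Z_2\supseteq Z_3\supseteq\dots\supseteq Z_\infty$. The following is theorem \ref{main} below.

\begin{thm*}
If $A$ is profinite, there is a commutative diagram of graded algebras
\[
\xymatrix{
\HH^*(A,A)\ar[r]^-{\kappa}\ar[dr]_-{\chi}&\HH^*(A^!,A^!)\ar[r]^-{\rho}\ar[d]^-{\Pi}&\HH^*(A,A)\ar[dl]^-{\chi}\\
&\Ext_A(\Bbbk,\Bbbk)&
}
\]
with $\rho\kappa=1$. Hence the image of $\chi$ is $Z_\infty\Ext_A(\Bbbk,\Bbbk)$. If $A$ is finite dimensional of Loewy length at most $\ell$, the image is already equal to $Z_\ell\Ext_A(\Bbbk,\Bbbk)$.
\end{thm*}

The retraction cannot be upgraded to an isomorphism. For a locally finite square-zero algebra in degrees $\geq0$, the two Hochschild cohomologies can have different cardinalities (example \ref{noniso}). Nor can $Z_\ell$ be replaced by $Z_{\ell-1}$, for any $\ell\geq3$ and any field (example \ref{monomial}).

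One would like (\ref{star}) to hold with no hypothesis, but it does not. It becomes false if any one of the three assumptions of \cite{BG} is simply deleted (examples \ref{nonprofinite} and \ref{nonlocal}). The statement which does hold in general is theorem \ref{general}:

\begin{thm*}
Let $A$ be any augmented dg algebra. A class in $\Ext_A(\Bbbk,\Bbbk)$ is $A_\infty$-central if and only if it lifts to $\HH^*(A,Q)$ for every $A_\infty$-morphism from $A$ to a finite dimensional nilpotent dg algebra $Q$. It is $A_n$-central if and only if it lifts for all such $Q$ of Loewy length at most $n$.
\end{thm*}

Next we ask how far the image of $\chi$ can be from the graded centre. For $d$-Koszul algebras the two agree in even cohomological degrees \cite[section 4]{BG}. In positive characteristic there is an answer for all nilpotent algebras (theorem \ref{frob} and example \ref{sharp}).

\begin{thm*}
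Let ${\rm char}\,k=p>0$, let $q$ be a power of $p$, and let $\ell\geq2$. The following are equivalent:
\begin{enumerate}[(i)]
\item $z^q\in\im(\chi)$ for every dg algebra $A$ of Loewy length at most $\ell$ and every homogeneous $z\in\Zgr\Ext_A(\Bbbk,\Bbbk)$;
\item $q\geq\ell-1$.
\end{enumerate}
\end{thm*}

The point here is the exponent. There is a classical argument, familiar from Quillen's work \cite{Qui}, which takes one $p$-th power on each page of a multiplicative spectral sequence. Shamir \cite{Sha} used such a spectral sequence to show that certain mod $p$ cochain algebras have noetherian Hochschild cohomology. In our situation that argument leads to the exponent $p^{\ell-2}$, whereas the optimal one is less than $p(\ell-1)$. Any exponent suffices for the first assertion below.

\begin{cor*}
Over a perfect field of characteristic $p>0$, a finite dimensional algebra satisfies {\bf Fg} if and only if its Yoneda algebra is a finite module over its graded centre and this centre is noetherian. Over every field of characteristic zero this criterion fails.
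\end{cor*}

The criterion was proved in all characteristics for Koszul algebras by Erdmann and Solberg \cite{ES}. Haugland and Sand\o y \cite{HS} extended it to higher Koszul algebras, using formality together with \cite{BG}.

\subsection*{Structure of the paper}

Section \ref{background} sets up a symmetry of twisted convolution algebras and introduces profinite algebras and $A_n$-centres. The theorems are proved in section \ref{theorems}. Section \ref{examples} contains the examples showing that the hypotheses are needed and the bounds are attained. In section \ref{topology} we apply the bounds to the intersection morphism of Chas and Sullivan.

\subsection*{Conventions and Definitions}

We follow \cite{BG}. Gradings are cohomological, elements are homogeneous, modules are right modules, and paths compose from left to right. The primitive idempotents of $\Bbbk$ are denoted $e_i$. Unless stated otherwise, algebras and coalgebras are (co)augmented dg (co)algebras in $\Bbbk$-bimodules, coalgebras are cocomplete (that is, conilpotent), and $\Hom$ means bimodule maps. The graded dual is given by $e_iV^*e_j=\Hom_k(e_iVe_j,k)$.

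We write $\overline A$ for the augmentation ideal and $A^{[n]}$ for its $n$-th power. We say that $A$ has \textbf{Loewy length} at most $\ell$ if $A^{[\ell]}=0$, and that $A$ is \textbf{nilpotent} if this holds for some $\ell$. We always take $\ell\geq2$. The bar and cobar constructions are $B$ and $\Omega$, with universal twisting cochains $\pi:BA\to A$ and $\iota:C\to\Omega C$. Our model for the Koszul dual is $A^!=(BA)^*$.

The algebra $\HH^*(A,A)$ acts on the derived category $D(A)$ by graded natural transformations. We write $\theta_M\in\Ext_A(M,M)$ for the action of $\theta$ on $M$, so that $\chi(\theta)=\theta_\Bbbk$.

\section{Background and generalities}\label{background}

\subsection{Twisting cochains and transposition}

For a coalgebra $C$ and an algebra $Q$, twisting cochains $\tau:C\to Q$ correspond to coalgebra maps $C\to BQ$, and also to algebra maps $\Omega C\to Q$. We write $\Hom^\tau(C,Q)$ for the convolution algebra with differential $\partial_\tau=\partial+[\tau,-]$. Composing with $\Bbbk\to C$ and with $Q\to\Bbbk$ gives dg algebra maps
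\[
\Pi:\Hom^\tau(C,Q)\to Q,\qquad\chi:\Hom^\tau(C,Q)\to C^*.
\]
Their images are the diagonal parts $\bigoplus_ie_i(-)e_i$.

An $A_\infty$-morphism $A\to Q$ is a twisting cochain $f:BA\to Q$. We set $C^*(A,Q)=\Hom^f(BA,Q)$, with cohomology $\HH^*(A,Q)$. A quasi-isomorphism $Q\to Q'$ induces one on these complexes \cite[Proposition 2.27]{BG}. Moreover $\HH^*(A,A)$, together with $\Pi$ and $\chi$, depends only on the quasi-isomorphism type of $A$ \cite[section 3.1]{BG}. So nothing is lost by working with dg algebras in place of $A_\infty$-algebras.

For coalgebras $C$ and $D$, put $C\boxtimes D=\bigoplus_{i,j}e_iCe_j\otimes_ke_iDe_j$. This is a dg coalgebra over $k$, and it is the usual tensor product when $\Bbbk=k$.

\begin{lem}\label{transpose}
The formula $x^t(d)(c)=(-1)^{|c||d|}x(c)(d)$ defines an isomorphism of dg algebras $\Hom(C,D^*)\cong\Hom(D,C^*)$, natural in $C$ and $D$. It preserves twisting cochains and exchanges $\Pi$ with $\chi$. For any twisting cochain $\tau:C\to D^*$ we obtain
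\[
\Hom^\tau(C,D^*)\cong\Hom^{\tau^t}(D,C^*),
\]
and this complex is the dual of a complex $C\boxtimes^\tau D$ with underlying graded space $C\boxtimes D$.
\end{lem}

\begin{proof}
By adjunction, both convolution algebras are the dual algebra of $C\boxtimes D\cong D\boxtimes C$. The maps $\Pi$ and $\chi$ are the restrictions to $\Bbbk\boxtimes D$ and $C\boxtimes\Bbbk$, in one order or the other. A twisting cochain is a degree one solution of $\partial\tau+\tau^2=0$ killed by both restrictions, and this condition is symmetric in $C$ and $D$. Finally, left and right multiplication by $\tau$ are dual, up to sign, to the operators $(\tau\otimes1)\Delta$ and $(1\otimes\tau)\Delta$ on $C\boxtimes D$.
\end{proof}

Only coalgebras are dualised here. This is why no finiteness is needed, in contrast with the dualisation of \cite[Lemma 2.29]{BG}.

\subsection{Profinite algebras}

\begin{defn}
An augmented dg (or $A_\infty$) algebra is \textbf{profinite} if it is quasi-isomorphic to $E^*$ for some cocomplete dg coalgebra $E$.
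\end{defn}

A coalgebra is the filtered union of its finite dimensional dg subcoalgebras. Hence the algebras $E^*$ are exactly the cofiltered limits of finite dimensional nilpotent dg algebras.

\begin{exmp}\label{profinite}
The following are profinite.
\begin{enumerate}[(i)]
\item The algebras of \cite[Theorem 3.15]{BG}. Indeed, if $A$ is minimal, weakly connected and complete, then $B\Omega(A^*)\to A^*$ is a quasi-isomorphism by \cite[Corollary 2.15]{BG}. Thus $A\simeq(B\Omega(A^*))^*=A^{!!}$.
\item Any locally finite dg algebra which is bounded above or bounded below and has $\bigcap_nA^{[n]}=0$. Here $(A\otimes A)^*=A^*\otimes A^*$, so $A^*$ is a coalgebra with dual $A$. It is cocomplete because in each degree $A^{[n]}$ vanishes for large $n$.
\item The Koszul dual $(BA)^*$ of any augmented algebra $A$.
\item The cochain algebra of any path-connected space. Take for $E$ the normalised chains on a simplicial model with one vertex.
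\item Complete noetherian local $k$-algebras with residue field $k$, completed path algebras modulo closed ideals inside the arrow ideal, and completed group algebras of pro-$p$ groups in characteristic $p$.
\end{enumerate}
\end{exmp}

\subsection{The $A_n$-centres}

Let $R$ be a dg (or $A_\infty$) algebra. The weight filtration $F^n$ of $C^*(R,R)$ consists of the cochains vanishing on $B_{<n}R=\bigoplus_{i<n}(s\overline R)^{\otimes i}$. We put $F^\infty=0$ and $B_{<\infty}R=BR$.

\begin{defn}
For $2\leq n\leq\infty$, the \textbf{$A_n$-centre} of $\Hh(R)$ is
\[
Z_n\Hh(R)=\im\Big(\Hh\big(C^*(R,R)/F^n\big)\xrightarrow{\ \Pi\ }\Hh(R)\Big).
\]
\end{defn}

For $n=\infty$ this is \cite[Definition 3.7]{BG}. For finite $n$ it is the edge of a page of the spectral sequence of the weight filtration; compare \cite{NS}.

A quasi-isomorphism $R\to R'$ induces filtered maps $C^*(R,R)\to C^*(R,R')\leftarrow C^*(R',R')$ which are quasi-isomorphisms on each $F^i/F^{i+1}$. So $Z_n$ may be computed on a minimal model. There, $z\in Z_n$ means that $z$ commutes with $\Bbbk$ and that the higher commutators $[z;-]_{1,i}$ for $1\leq i<n$ are the components of the coboundary of one positive weight cochain. These equations involve only $m_2,\dots,m_n$. In particular $Z_2=\Zgr$.

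\section{The characteristic morphism and the $A_n$-centres}\label{theorems}

\subsection{Two comparison maps}\label{comparison}

Let $A$ be any augmented dg algebra. The transpose of $\pi:BA^!\to A^!$ is a twisting cochain $\pi^t:BA\to A^{!!}$, and so it defines an algebra map $\eta:\Omega BA\to A^{!!}$. Together with the counit $\varepsilon:\Omega BA\xrightarrow{\sim}A$, this gives dg algebra maps
\begin{equation}\label{zigzag}
C^*(A,A)\xleftarrow[\sim]{\ \varepsilon_*\ }\Hom^\iota(BA,\Omega BA)\xrightarrow{\ \eta_*\ }\Hom^{\pi^t}(BA,A^{!!})\xrightarrow[\cong]{\ t\ }C^*(A^!,A^!).
\end{equation}
Let $\kappa:\HH^*(A,A)\to\HH^*(A^!,A^!)$ be the induced map. We also write $\eta$ for the induced map $\Hh(A)\to\Hh(A^{!!})$. By lemma \ref{transpose},
\[
\Pi\kappa=\chi\qquad\text{and}\qquad\chi\kappa=\eta\Pi.
\]
In particular $\im(\chi)\subseteq Z_\infty\Hh(A^!)$ always holds. If $\eta$ is a quasi-isomorphism then $\kappa$ is an isomorphism.

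The second map goes out of $C^*(A^!,A^!)$. It comes from the self-adjointness of Koszul duality, which is well known in deformation theory \cite{Lurie}. Let $Q=E^*$ be the dual of a coalgebra and let $f:BA\to Q$ be a twisting cochain. Its transpose $f^t:E\to A^!$ corresponds to a coalgebra map $\phi:E\to BA^!$ with $\pi\phi=f^t$. Define
\[
\rho_f:C^*(A^!,A^!)\longrightarrow C^*(A,Q),\qquad\rho_f(x)=(x\phi)^t=\phi^*\circ x^t.
\]

\begin{lem}\label{rho}
The map $\rho_f$ is a morphism of dg algebras, and $\chi\rho_f=\Pi$. If $Q^{[n]}=0$ then $\rho_f(F^n)=0$.
\end{lem}

\begin{proof}
Precomposition with $\phi$ is a dg algebra map to $\Hom^{f^t}(E,A^!)$ which commutes with $\Pi$. So the first assertion follows from lemma \ref{transpose}.

Suppose that $Q^{[n]}=0$. The elements of $\overline Q^{\otimes n}$ separate the points of $\overline E^{\otimes n}$, so the $n$-fold reduced coproduct $\overline\Delta^{(n)}$ of $E$ vanishes. The weight $i$ component of $\phi$ is $(sf^t)^{\otimes i}\overline\Delta^{(i)}$. Hence $\phi(E)\subseteq B_{<n}A^!$, and $x\phi=0$ for all $x\in F^n$.
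\end{proof}

\subsection{The image of the shearing morphism}

\begin{thm}\label{main}
Let $A$ be profinite. There are morphisms of graded algebras $\rho:\HH^*(A^!,A^!)\to\HH^*(A,A)$ and $r:\Hh(A^{!!})\to\Hh(A)$ such that
\[
\rho\kappa=1,\qquad r\eta=1,\qquad\chi\rho=\Pi,\qquad\Pi\rho=r\chi.
\]
Consequently $\im(\chi)=Z_\infty\Ext_A(\Bbbk,\Bbbk)$. If $A$ is the dual of a coalgebra and $A^{[\ell]}=0$, for instance if $A$ is finite dimensional of Loewy length at most $\ell$, then
\[
\im(\chi)=Z_\infty\Ext_A(\Bbbk,\Bbbk)=Z_\ell\Ext_A(\Bbbk,\Bbbk).
\]
\end{thm}

\begin{proof}
We may assume that $A=E^*$. Apply the construction above with $Q=A$ and with $f$ the universal twisting cochain of $A$. Let $\rho$ and $r$ be induced by $\rho_f$ and by $\phi^*:A^{!!}\to A$. Then $\chi\rho=\Pi$ by lemma \ref{rho}, and $\Pi\rho=r\chi$ by the formula $\rho_f(x)=\phi^*\circ x^t$.

The algebra map $\phi^*\eta:\Omega BA\to A$ corresponds to the twisting cochain $\phi^*\circ\pi^t=(\pi\phi)^t=f$. Therefore $\phi^*\eta=\varepsilon$, which gives $r\eta=1$. It also gives $\rho_f((\eta y)^t)=\varepsilon y$ for every $y\in\Hom^\iota(BA,\Omega BA)$, and so $\rho\kappa=1$.

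The identities $\Pi\kappa=\chi$ and $\chi\rho=\Pi$ show that $\chi$ and $\Pi$ have the same image in $\Hh(A^!)$. If $A^{[\ell]}=0$ then $\rho_f$ factors through $C^*(A^!,A^!)/F^\ell$ by lemma \ref{rho}. Hence $Z_\ell\subseteq\im(\chi)\subseteq Z_\infty\subseteq Z_\ell$.
\end{proof}

\begin{rem}
Under the hypotheses of \cite[Theorem 3.15]{BG}, the spaces $\Hh(A)$ and $\Hh(A^{!!})$ are isomorphic and locally finite by example \ref{profinite}(i). The split injection $\eta$ is then bijective, hence so is $\kappa$, and we recover that theorem.
\end{rem}

We now drop all assumptions on $A$.

\begin{thm}\label{general}
Let $A$ be an augmented dg algebra, let $2\leq n\leq\infty$, and let $z\in\Ext_A(\Bbbk,\Bbbk)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $z\in Z_n\Ext_A(\Bbbk,\Bbbk)$;
\item $z$ is in the image of $\chi:\HH^*(A,Q)\to\Ext_A(\Bbbk,\Bbbk)$ for every $A_\infty$-morphism from $A$ to a finite dimensional nilpotent dg algebra $Q$, where we require $Q^{[n]}=0$ if $n$ is finite.
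\end{enumerate}
In particular $Z_\infty\Ext_A(\Bbbk,\Bbbk)=\bigcap_{n<\infty}Z_n\Ext_A(\Bbbk,\Bbbk)$.
\end{thm}

\begin{proof}
Each such $Q$ is the dual of a cocomplete coalgebra, so (i) implies (ii) by lemma \ref{rho}.

Assume (ii). Taking $Q=\Bbbk$ shows that $z$ is diagonal, so it is a functional on $\Hh(\Bbbk\boxtimes BA)$. For a dg subcoalgebra $E\subseteq BA^!$ containing $\Bbbk$, let
\[
N_E=\ker\big(\Hh(\Bbbk\boxtimes BA)\to\Hh(E\boxtimes^\pi BA)\big).
\]
By lemma \ref{transpose}, the dual of this map is the map induced by $\Pi:\Hom^\pi(E,A^!)\to A^!$, or equivalently by $\chi:C^*(A,E^*)\to A^!$. So $z$ lifts along either of these if and only if $z(N_E)=0$.

Now $D=B_{<n}A^!$ is the filtered union of its finite dimensional dg subcoalgebras $E\supseteq\Bbbk$. Each $E^*$ is an algebra as in (ii), so $z(N_E)=0$. Cohomology commutes with filtered colimits, whence $N_D=\bigcup_EN_E$ and $z(N_D)=0$. Thus $z$ lifts to the cohomology of $\Hom^\pi(D,A^!)=C^*(A^!,A^!)/F^n$.
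\end{proof}

There is also a version of theorem \ref{main} for other modules. In \cite[Corollary 3.9]{BG} it is shown that $\chi_M:\HH^*(A,A)\to\Ext_A(M,M)$ always lands in the $A_\infty$-centre, and that it is onto this centre when $A$ is the derived centraliser of ${\rm REnd}_A(M)$. It is enough for $A$ to be the derived centraliser of some algebra.

\begin{prop}
Let $S$ and $A$ be dg $k$-algebras, not necessarily augmented. Let $M$ be an $S$-$A$-bimodule such that $A^{\rm op}\to{\rm REnd}_{S^{\rm op}}(M)$ is a quasi-isomorphism. Then the image of $\chi_M$ is $Z_\infty\Ext_A(M,M)$.
\end{prop}

\begin{proof}
Take $M$ semi-free as a bimodule and put $R={\rm End}_A(M)$. The action of $S$ is a dg algebra map $S\to R$. Restriction along it gives
\[
\HH^*(R,R)\cong\Ext_{R\text{-}A}(M,M)\longrightarrow\Ext_{S\text{-}A}(M,M)\cong\HH^*\big(A,{\rm REnd}_{S^{\rm op}}(M)\big)\cong\HH^*(A,A),
\]
where the first two isomorphisms are tensor-hom adjunctions. The arrow commutes with the forgetful maps to $\Ext_A(M,M)$. These are $\Pi$ at the left end and $\chi_M$ at the right end. So $Z_\infty=\im(\Pi)\subseteq\im(\chi_M)$, and the other inclusion was recalled above.
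\end{proof}

\subsection{Frobenius powers of central classes}

In this section $k$ has characteristic $p>0$ and $q$ is a power of $p$. The idea is to turn a central class into an automorphism $\sigma$ which is the identity to first order, and then to use the identity $\sigma^q-1=(\sigma-1)^q$. The same identity is used classically for wild automorphisms of power series rings; compare \cite{Sen}.

\begin{thm}\label{frob}
\begin{enumerate}[(i)]
\item For any augmented dg algebra $R$ and any $z\in\Zgr\Hh(R)$, we have $z^q\in Z_{q+1}\Hh(R)$.
\item Let $A$ be any augmented dg algebra with $A^{[\ell]}=0$, and let $q\geq\ell-1$. Then $z^q\in\im(\chi)$ for every $z\in\Zgr\Ext_A(\Bbbk,\Bbbk)$.
\end{enumerate}
\end{thm}

For finite dimensional $A$, part (ii) follows from part (i) and theorem \ref{main}. To avoid finiteness assumptions we prove the two parts in parallel.

\begin{proof}
In case (i), let $\mathcal H=\Hom(BR,R)$ and $\tau=\pi$, and let $F$ be the weight filtration. In case (ii), let $C=BA$, $\mathcal H=\Hom(C,\Omega C)$ and $\tau=\iota$, and let $F^n=\Hom(C,(\Omega C)^{[n]})$. In both cases $F$ is a multiplicative filtration by dg ideals, and $\tau\in F^1$. Let $\overline{\mathcal H}$ be the dg ideal $\ker\Pi\cap\ker\chi$. Represent $z$ by a diagonal cocycle, and view it in $\mathcal H$ as a map $BR\to\Bbbk\to R$, respectively $C\to\Bbbk\to\Omega C$.

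\emph{Step 1: there is $x\equiv z$ modulo $F^1$ with $\partial_\tau x\in F^2\cap\overline{\mathcal H}$.} We have $\partial_\tau z=[\tau,z]$. Up to sign and suspension, this is the chain map $[-,z]:\overline R\to\overline R$ in case (i). In case (ii) it is a chain map $\overline C\to\overline C$ whose dual is $[-,z]$ on $\overline{A^!}$. Since $z$ is central in cohomology, this chain map vanishes on cohomology. It is therefore null-homotopic, as $\Bbbk\otimes_k\Bbbk$ is semisimple. A null-homotopy gives $h\in F^1\cap\overline{\mathcal H}$ with $\partial h\equiv-[\tau,z]$ modulo $F^2$, and we take $x=z+h$.

\emph{Step 2: if $|z|$ is even or $p=2$, there is $y\equiv z^q$ modulo $F^1$ with $\partial_\tau y\in F^{q+1}$.} Extend scalars to $T=k[t]/(t^{q+1})$ with $|t|=-|z|$. The degree zero units of $T\otimes_k\mathcal H$ act on the solutions of $\partial\alpha+\alpha^2=0$ by
\[
g\cdot\alpha=g\alpha g^{-1}-(\partial g)g^{-1}=\alpha-(\partial_\alpha g)g^{-1}.
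\]
Take $g=1+tx$. By step 1, $g\cdot\tau$ lies in $T\otimes_k\overline{\mathcal H}$ and is congruent to $\tau$ modulo $F^2$. In particular it is a $T$-linear twisting cochain.

In case (i) we can therefore write $g\cdot\tau=\pi\Psi$ for a $T$-linear dg coalgebra endomorphism $\Psi$ of $T\otimes_kBR$, and $\Psi-1$ strictly lowers weight. In case (ii) we can write $g\cdot\tau=\Psi\iota$ for a $T$-linear dg algebra endomorphism $\Psi$ of $T\otimes_k\Omega C$, and $\Psi-1$ strictly raises word length. Either way, composition with $\Psi$ is a $T$-linear endomorphism $\sigma$ of the untwisted dg algebra $T\otimes_k\mathcal H$, and it satisfies
\[
\sigma(\tau)=g\cdot\tau,\qquad(\sigma-1)F^j\subseteq F^{j+1}\quad\text{for all }j\geq0.
\]
By induction $\sigma^j(\tau)=g_j\cdot\tau$, where $g_j=\sigma^{j-1}(g)\cdots\sigma(g)g$. Hence
\[
\partial_\tau g_q=(\tau-\sigma^q\tau)\,g_q=-\big((\sigma-1)^q\tau\big)\,g_q\in F^{q+1}.
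\]
Modulo $F^1$ we have $g_q\equiv(1+tz)^q=1+t^qz^q$. So we can take $y$ to be the coefficient of $t^q$ in $g_q$.

\emph{Step 3: conclusion.} If $p$ and $|z|$ are odd and $q>1$, then $z^q=0$ in cohomology and there is nothing to prove. In all other cases we have an element $y$ as in step 2, taking $y=x$ when $q=1$. This proves (i). In case (ii), the map $\varepsilon_*:\mathcal H\to C^*(A,A)$ kills $F^{q+1}$, because $q+1\geq\ell$. So $\varepsilon y$ is a Hochschild cocycle with $\chi(\varepsilon y)=z^q$.
\end{proof}

Now let $A$ be an ordinary finite dimensional algebra with radical $J$, and put $S=A/J$. The condition {\bf Fg} says that $\HH^*(A,A)$ is noetherian and that $\Ext_A(S,S)$ is a finite module over it \cite{EHSST}. A map of graded commutative algebras is an \textbf{$F$-isomorphism} if its kernel is nil and each homogeneous element of the target has a $p^r$-th power in the image, for some $r$.

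\begin{cor}\label{fg}
Let $A$ be a finite dimensional algebra in characteristic $p$, with $S$ separable over $k$.
\begin{enumerate}[(i)]
\item The maps $\HH^*(A,A)\to\Zgr\Ext_A(S,S)$ and $\HH^*(A,A)\to\Zgr D^b({\rm mod}\,A)$ are $F$-isomorphisms.
\item $A$ satisfies {\bf Fg} if and only if $\Zgr\Ext_A(S,S)$ is noetherian and $\Ext_A(S,S)$ is a finite module over it.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $J^\ell=0$ and fix $q\geq\ell-1$. Since $S$ is separable, the radical, the map $\chi$ and the graded centre of $\Ext_A(S,S)$ are compatible with extension of scalars to an algebraic closure. After this extension, $A$ is Morita equivalent to a quiver algebra of the same Loewy length. So theorem \ref{frob} shows that $\im(\chi)$ contains the $q$-th power of every homogeneous central class. Also $(\ker\chi)^\ell=0$, because classes in the kernel are represented by cocycles with values in the radical. This deals with the first map.

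The kernel of the second map lies in $\ker\chi$. Let $\zeta\in\Zgr D^b({\rm mod}\,A)$. We may assume that $|\zeta|$ is even or $p=2$, since otherwise $\zeta^2=0$. Choose $\theta\in\HH^*(A,A)$ with $\theta_S=\zeta_S^q$. Every bounded complex has a filtration of length $\ell$ whose layers are complexes of semisimple modules, and $\zeta^q-\theta$ vanishes on each layer. Hence $(\zeta^q-\theta)^\ell=0$. So $\zeta^{qq'}$ is the image of $\theta^{q'}$ for any power $q'\geq\ell$ of $p$.

For (ii), put $Z=\Zgr\Ext_A(S,S)$. If {\bf Fg} holds, then $Z$ is a submodule of a noetherian $\HH^*(A,A)$-module and contains $\im(\chi)$. This gives the stated conditions.

Conversely, if $Z$ is noetherian then it has finitely many homogeneous algebra generators. Lift their $q$-th powers to $\HH^*(A,A)$, and let $H$ be the noetherian subalgebra generated by the lifts. Then $Z$ is finite over $H$, and hence so is $\Ext_A(S,S)=\HH^*(A,\Hom_k(S,S))$. Every simple bimodule is a summand of $\Hom_k(S,S)$. By induction on length, $\HH^*(A,N)$ is finite over $H$ for every finite dimensional bimodule $N$, and in particular for $N=A$.
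\end{proof}

\section{Calculations of $A_n$-centres}\label{examples}

\subsubsection*{The hypotheses of the main theorem}

In the first three examples $\Bbbk=k$. We begin with a profinite algebra for which $\HH^*(A,A)$ and $\HH^*(A^!,A^!)$ are not isomorphic. In particular $\eta$ is not a quasi-isomorphism for this algebra.

\begin{exmp}\label{noniso}
Let $A=k\oplus V$, with zero differential and zero product on $V$, where $V$ is one dimensional in each of the degrees $0,2,3,4,\dots$. This is profinite by example \ref{profinite}(ii). The space $sV$ has a basis $u,w_1,w_2,\dots$ with $|u|=-1$ and $|w_j|=j$. The algebra $R=A^!$ has zero differential and consists of the homogeneous functions on words in these letters. Put $\mathfrak c=|k|^{\aleph_0}$. As $A$ and $BA$ have countable dimension, $\HH^1(A,A)$ has at most $\mathfrak c$ elements. We show that $\HH^1(R,R)$ has at least $2^{\mathfrak c}$.

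For a sequence $c\in k^{\mathbb N}$, let $f_c\in R^0$ take the value $c_j$ on $w_ju^{2j}w_j$ and vanish on all other words. Suppose that $f_c=\sum_{i=1}^Ng_ih_i$ with $g_i,h_i\in\overline R$, where $g_i$ is supported on words of degree $d_i$. Evaluating on $w_ju^{j+l}w_l$ gives
\[
c_j\delta_{jl}=\sum_{i=1}^N\pm g_i(w_ju^{j-d_i})\,h_i(u^{l+d_i}w_l).
\]
Here the sign depends only on $i$, and factors with a negative exponent are read as zero. So the diagonal matrix $(c_j\delta_{jl})$ has rank at most $N$, and $c$ is finitely supported. By the Erd\H os--Kaplansky theorem $\dim k^{\mathbb N}=\mathfrak c$, so the degree zero part of $\overline R/R^{[2]}$ has dimension at least $\mathfrak c$. There are therefore at least $2^{\mathfrak c}$ degree zero functionals $\varphi$ on $\overline R$ which kill $R^{[2]}$.

For $f\in R$ and words $a,b$, define $f_{a,b}\in\overline R$ by $f_{a,b}(w)=f(awb)$ for nonempty words $w$. Set
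\[
(D_\varphi f)(v)=\sum_{v=ab}\varphi(f_{a,b}).
\]
Sorting the factorisations of $awb$ by the position of the cut gives
\[
(gh)_{a,b}\equiv(-1)^{|g||h|}\Big(\sum_{a=a'a''}g(a')\,h_{a'',b}+\sum_{b=b'b''}g_{a,b'}\,h(b'')\Big)\mod R^{[2]}.
\]
It follows that $D_\varphi$ is a derivation of $R$. Its composite with the augmentation is $\varphi$, whereas inner derivations take values in $\overline R$. The differential of $C^*(R,R)$ raises weight by exactly one, so a derivation is a coboundary only if it is inner. Hence $\varphi\mapsto[D_\varphi]\in\HH^1(R,R)$ is injective.
\end{exmp}

The next algebra is nilpotent and fails (\ref{star}). It has two gradings. With the first it is simply connected, and with the second it is locally finite.

\begin{exmp}\label{nonprofinite}
Let $A_0$ be the graded commutative algebra with basis $1$, $\omega$, and $u_i,v_i$ for $i\geq1$. The only nonzero products of basis elements in its augmentation ideal are $u_iv_i=v_iu_i=\omega$. We take $|\omega|=5$, and either $(|u_i|,|v_i|)=(2,3)$ for all $i$, or $(|u_i|,|v_i|)=(2i,5-2i)$ for all $i$. Form the graded tensor product
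\[
A'=A_0\otimes k[x]/(x^2)\otimes k[y],\qquad|x|=|y|=5.
\]
The element $f=y^2-\omega x$ is central. It is a nonzerodivisor because it is monic in $y$. Let $A=A'/(f)$, a nilpotent algebra with zero differential. Let $z\in\Ext_A(k,k)$ be the weight one class dual to the generator $x$.

\emph{The class $z$ is not in the image of $\chi$.} The weight one part of a lift would be a graded derivation $D$ of $A$ with $D(x)\in1+\overline A$. Apply $D$ to $y^2=\omega x$ and reduce modulo $(x,y)$. This gives $\omega=0$ in $A_0$, which is false.

\emph{The class $z$ is $A_\infty$-central.} Choose a graded linear section $a\mapsto\tilde a$ of $A'\to A$ with $\tilde1=1$. Writing $\tilde a\tilde b-\widetilde{ab}=f\theta(a,b)$ and reducing $\theta$ modulo $f$ defines a Hochschild cocycle $\theta\in C^*(A,A)$. Let $\partial_x$ be the graded derivation $\partial/\partial x$ of $A'$, so that $\partial_xf=\omega$. Let $D(a)$ be the class of $\partial_x\tilde a$ in $A$. Then $\chi(D)=z$, and applying $\partial_x$ to the equation defining $\theta$ gives $\partial_\pi D=\pm\,\omega\smile\theta$. So the connecting map $\Hh(A^!)\to\HH^*(A,\overline A)$ sends $z$ to $\pm[\omega][\theta]$. Here the central elements $\omega,u_i,v_i$ are regarded as cocycles of weight zero.

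The maps in (\ref{zigzag}) commute with the surjections onto $A^!$. On kernels they induce a map
\[
\bar\kappa:\HH^*(A,\overline A)\to\Hh\big(F^1C^*(A^!,A^!)\big),
\]
which is compatible with products, with the action of $\HH^*(A,A)$, and with the connecting maps. The kernel of the connecting map for $A^!$ is $Z_\infty$. It therefore suffices to show that $\bar\kappa[\omega]=0$.

Let $\alpha_i,\beta_j,\gamma$ be cocycles representing $\bar\kappa[u_i]$, $\bar\kappa[v_j]$ and $\bar\kappa[\omega]$. By lemma \ref{transpose}, $F^1$ is the dual of the complex $(BA^!/k)\boxtimes^\pi BA$, and its product is dual to a coproduct $\Delta$. For any cycle $c$ of this complex we have
\[
\delta_{ij}\,\gamma(c)=(\alpha_i\otimes\beta_j)(\Delta c).
\]
Since $\Delta c$ is a finite sum of tensors, the infinite matrix on the right has finite rank. Thus $\gamma$ vanishes on every cycle, and so it is a coboundary.
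\end{exmp}

Finally, finite dimensionality does not help without nilpotence.

\begin{exmp}\label{nonlocal}
Let $A$ be the radical square zero algebra of the quiver with a loop $x$ at vertex $1$ and an arrow $2\to1$. Augment it over $k$ using the simple module $S_1$. Then $A^!\simeq{\rm RHom}_{k[x]/(x^2)}(k,k)=k[X]$ is formal, so $X^2$ is $A_\infty$-central. But $X^2$ acts injectively on $\Ext_A(S_2,S_1)\neq0$, while $\Ext^2_A(S_2,S_2)=0$. By naturality $X^2$ cannot come from $\HH^2(A,A)$.
\end{exmp}

\subsubsection*{Optimality of the bounds}

\begin{exmp}\label{monomial}
For each $\ell\geq3$ we give an algebra of Loewy length $\ell$ with $Z_{\ell-1}\neq\im(\chi)$. Take a linear quiver with longest path $c=c_1\cdots c_{\ell-1}$, ending at a vertex called $1$. Add a new vertex $2$ and arrows $a:1\to2$ and $b:2\to1$. Let $A$ be the path algebra modulo the relations $ab$ and $ca$. It has Loewy length $\ell$.

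By \cite{GHZ}, the augmentation ideal of $\Ext_A(\Bbbk,\Bbbk)$ has a basis indexed by the arrows, the relations $ab$ and $ca$, and their single overlap $cab$. Choose a minimal model which respects the grading by paths, and let $z$ be the class indexed by $ab$. A product $m_j$ of basis elements, one of which is $z$, can only be a multiple of the class $cab$. If it is nonzero then the other inputs are $c_1,\dots,c_{\ell-1}$, so $j=\ell$. Hence $z\in Z_{\ell-1}$.

A Hochschild $2$-cocycle $\theta$ lifting $z$ would have $\theta(a,b)=\pm e_1$. The cocycle condition at $(c,a,b)$ would then read $\pm c=\theta(c,a)b$, which is impossible.
\end{exmp}

The case $\ell=3$ shows that theorem \ref{frob} is optimal for $q=1$. The next example does the same for every larger $q$.

\begin{exmp}\label{sharp}
Let $n\geq2$ and let $k$ be any field. We construct a finite dimensional dg algebra $A$ with $A^{[n+2]}=0$, together with a graded central class $z$ such that $z^n\notin\im(\chi)=Z_{n+2}$.

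\emph{The algebra.} Let $\Gamma=k[\xi]/(\xi^4)$ with $|\xi|=-1$. Let $L$ be the path algebra of $0\xrightarrow{a_1}1\to\cdots\xrightarrow{a_n}n$, placed in degree zero. Put
\[
G=(L\otimes_k\Gamma)/(e_i\xi^2:i<n).
\]
The only nonzero monomials of length at least $n+1$ in $G$ are $a_1\cdots a_n\xi$ and, when $n=2$, also $e_n\xi^3$. Define dg $G$-modules
\[
\widetilde P=\bigoplus_{i=0}^nb_iG,\qquad b_iG\cong e_iG,\quad|b_i|=-2i,\quad db_i=b_{i-1}a_i\xi,\qquad P=\widetilde P/b_n\xi^2G,
\]
with $db_0=0$. The submodule $Pe_n$ is generated over $\Gamma$ by the elements $\mu_i=b_ia_{i+1}\cdots a_n$, which satisfy $\mu_i\xi^2=0$ and $d\mu_i=\mu_{i-1}\xi$. Its cohomology has basis $\mu_0$, $\mu_n\xi$.

Let $K$ be the dg $\Gamma$-module with generators $u,v,v',w$ and
\[
u\xi^3=v\xi^3=v'\xi=w\xi=0,\qquad du=v\xi,\quad dv=v',\quad dv'=dw=0,
\]
graded by $|u|=1-2n$ and $|w|=0$. Its cohomology has basis $w$, $u\xi^2$. The assignments $\mu_0\mapsto w$, $\mu_{n-1}\mapsto v\xi$, $\mu_n\mapsto u\xi$, and $\mu_i\mapsto0$ otherwise, define a quasi-isomorphism $Pe_n\to K$. Let $M$ be the pushout of $P\leftarrow Pe_n\to K$, so that $M\simeq P$.

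We have $M\xi^3=0$, and $b_0a_1\cdots a_n\xi=w\xi=0$ in $M$. Hence $MG^{[n+1]}=0$. So the one-point extension
\[
A=\begin{pmatrix}k&M\\0&G\end{pmatrix}
\]
satisfies $A^{[n+2]}=0$. Call the new vertex $*$, and write $S_i=e_i\Bbbk$. The category $D(G)$ is a full subcategory of $D(A)$, there are no nonzero maps from its objects to $S_*$, and there is a triangle $M\to e_*A\to S_*$.

\emph{The central class.} The odd derivation $d/d\xi$ of $G$ kills $\xi^2$, and it defines a class $\zeta\in\HH^2(G,G)$. Let $z\in\Ext^2_A(\Bbbk,\Bbbk)$ be $\chi(\zeta)$, extended by zero on $S_*$. By the triangle above, $z$ is central as long as $\zeta$ annihilates $\Ext_G(P,S_j)$ for $0\leq j\leq n$.

The module $P$ is filtered by shifts of $e_0G,\dots,e_{n-1}G$ and of $\Gamma/(\xi^2)$, the last one placed at vertex $n$. So for $j<n$ the space $\Ext_G(P,S_j)$ is one dimensional. For $j=n$ it is a shift of $\Ext_\Gamma(\Gamma/(\xi^2),k)$, which lies in degrees divisible by $3$. In both cases an operator of degree $2$ must vanish.

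\emph{The class $z^n$ does not lift.} Suppose that $\theta\in\HH^{2n}(A,A)$ has $\chi(\theta)=z^n$. It acts as zero on $e_*A$, because $e_*Ae_*=k$. The map $\Ext_A(M,M)\to\Ext_A(M,e_*A)$ is injective, because $\Ext_A(M,S_*)=0$. By naturality $\theta_M=0$, and so $\theta_P=0$.

Now let $U=e_0G/e_0\xi G$. It has the semi-free resolution $W=\bigoplus_{i\geq0}f_iG$, where $f_iG\cong e_0G$, $|f_i|=-2i$ and $df_i=f_{i-1}\xi$. Thus $\Ext_G(U,U)=k[y]$, with $y(f_i)=f_{i-1}$. The projection $U\to S_0$ induces isomorphisms
\[
\Ext_G(U,U)\xrightarrow{\ \cong\ }\Ext_G(U,S_0)\xleftarrow{\ \cong\ }\Ext_G(S_0,S_0),
\]
the second because $\Ext_G(S_j,S_0)=0$ for $j>0$. The class $\zeta_{S_0}$ is nonzero, since it does not vanish on the cycle $[e_0\xi]$ of $BG$. So by naturality $\theta_U=\zeta_U^n$ is a nonzero multiple of $y^n$.

The formula $b_i\mapsto f_ia_1\cdots a_i$ defines a chain map $\psi:P\to W$. The composite
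\[
\widetilde P\to P\xrightarrow{\ \psi\ }W\xrightarrow{\ y^n\ }W\to U
\]
sends $b_n$ to $a_1\cdots a_n\neq0$. It is nonzero in $D(G)$, because $\widetilde P$ is semi-free and $\Hom_G(\widetilde P,U)$ has zero differential. Hence $\psi\theta_P=\theta_U\psi\neq0$, a contradiction.
\end{exmp}

Taking $n=q$ shows that neither part of theorem \ref{frob} can be improved. This completes the proof of the third theorem of the introduction.

\subsubsection*{Unipotent quantum exterior algebras}

A quantum exterior algebra fails {\bf Fg} when its parameter is not a root of unity \cite{BO}. We use an infinitesimal parameter, which the Yoneda product cannot detect.

\begin{exmp}\label{quantum}
Let $\Lambda=k[t]/(t^m)$ with $m\geq2$, let $\lambda=1+t$, and let
\[
A=\Lambda\langle x,y\rangle/(x^2,\ y^2,\ xy-\lambda yx).
\]
This is a local algebra in degree zero, of Loewy length $\ell=m+2$.

The radical filtration has associated graded algebra $k[t,x,y]/(t^m,x^2,y^2)$. So there is a multiplicative spectral sequence converging to $\Ext_A(k,k)$ whose first page is the graded tensor product
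\[
\Ext_\Lambda(k,k)\otimes k[X]\otimes k[Y],\qquad|X|=|Y|=1.
\]
The three factors are inflated from the quotients $\Lambda$, $k[x]/(x^2)$ and $k[y]/(y^2)$ of $A$, so the spectral sequence collapses. The algebra $A$ is bigraded by the degrees in $x$ and $y$. In each bidegree and cohomological degree the first page has dimension at most one, so there are no extension problems. Hence $\Ext_A(k,k)$ is isomorphic to the displayed algebra. In particular it is finite over its graded centre, which is noetherian.

Now consider the module $\Lambda=A/(x,y)$, and put $\nu=-\lambda^{-1}$. It has a free resolution with basis $\{g_{ab}\}_{a,b\geq0}$ and differential $dg_{ab}=g_{a-1,b}\,x+\nu^ag_{a,b-1}\,y$. The formulas $\widetilde X(g_{ab})=\nu^bg_{a-1,b}$ and $\widetilde Y(g_{ab})=g_{a,b-1}$ define maps commuting with $d$, and they give
\[
\Ext_A(\Lambda,\Lambda)=\Lambda\langle\widetilde X,\widetilde Y\rangle/(\widetilde Y\widetilde X-\nu\widetilde X\widetilde Y).
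\]
Suppose that $\widetilde X^a\widetilde Y^b$ occurs with a unit coefficient in a graded central element. Commuting that element with $\widetilde X$ and with $\widetilde Y$ shows that $\lambda^a=\lambda^b=1$.

In characteristic zero this forces $a=b=0$. Then $\HH^{>0}(A,A)$ annihilates the infinite dimensional space $\Ext_A(\Lambda,\Lambda)/(t)$, so $\Ext_A(\Lambda,\Lambda)$ is not finite over $\HH^*(A,A)$. It would be finite under {\bf Fg}, by induction on length. Thus $A$ fails {\bf Fg}, and corollary \ref{fg}(ii) is false in characteristic zero.

In characteristic $p$, suppose that $\chi(\theta)=X^N$. The projection ${\rm pr}:\Lambda\to k$ identifies $\Ext_A(\Lambda,k)$ with $\Ext_A(\Lambda,\Lambda)/(t)$, and $X\circ{\rm pr}=\pm\,{\rm pr}\circ\widetilde X$. So $\theta_\Lambda\equiv\pm\widetilde X^N$ modulo $t$, whence $\lambda^N=1$. Take the central class $z=X^2$ if $p$ is odd, and $z=X$ if $p=2$. Then for a power $q$ of $p$, we can have $z^q\in\im(\chi)$ only if $q\geq m=\ell-2$.
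\end{exmp}

\begin{rem}
Examples \ref{monomial} and \ref{quantum} show that the power of $p$ in theorem \ref{frob}(ii) is also the smallest possible among algebras concentrated in degree zero, except perhaps when $\ell=p^r+2$ with $r\geq1$. For those $\ell$ our only sharp example is the dg algebra of example \ref{sharp}.
\end{rem}

\section{The intersection morphism}\label{topology}

Let $X$ be a simply connected closed oriented smooth manifold of dimension $d\geq2$. F\'elix, Thomas and Vigu\'e-Poirrier \cite{FTVP} identified the intersection morphism $I:\Hh_{*+d}(LX;k)\to\Hh_*(\Omega X;k)$ with the map $\chi$ for $A=C^*(X;k)$. Briggs and G\'elinas deduced that its image is the $A_\infty$-centre of the Pontryagin algebra \cite[section 5]{BG}. As they do, we give $\Hh_*(\Omega X;k)$ the $A_\infty$-structure of $\Ext_A(k,k)$ through this identification.

\begin{cor}
Put $c=\lfloor d/2\rfloor$. The image of $I$ is $Z_{c+1}\Hh_*(\Omega X;k)$. If $k$ has characteristic $p$ and $q\geq c$ is a power of $p$, then the image contains the $q$-th power of every homogeneous graded central class.
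\end{cor}

\begin{proof}
Let $H$ be a minimal model of $C^*(X;k)$. The dg algebra $\Omega BH$ is locally finite, and its augmentation ideal lies in degrees $\geq2$. The elements of degree greater than $d$, together with a complement to the cocycles in degree $d$, form an acyclic dg ideal. The quotient is a finite dimensional model of $C^*(X;k)$ whose augmentation ideal lies in degrees $2,\dots,d$. Its Loewy length is at most $c+1$, so theorems \ref{main} and \ref{frob} apply.
\end{proof}

\begin{exmp}
For $X=\mathbb{CP}^c$ with $c\geq2$, the Pontryagin algebra is graded commutative and its only higher product is $m_{c+1}$. So it equals its $A_c$-centre. However, $I$ is not surjective when ${\rm char}\,k\nmid c+1$ \cite[sections 4 and 5]{BG}. The index $c+1$ in the corollary therefore cannot be lowered.
\end{exmp}

\end{document}
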